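\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\bone}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Additive Spectral Sparsifiers by Signing and Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal, Svensson and Trevisan proved that every graph has an unweighted spectral sparsifier with additive error $\eps$ and $O(n\eps^{-2}\log^3(1/\eps))$ edges, and that it can be found in randomized polynomial time. We give a short, self-contained proof, with one logarithm in place of three. The point is that the two halves of a Laplacian can be treated one after the other. A greedy procedure signs the edges so that the adjacency matrix has small norm. Switching at vertices, which cannot change that norm, then balances the degrees. The only facts we import are Cramer's rule, the Schur complement and Hoeffding's inequality.

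In an independent last section we reprove the spectral hypergraph sparsification theorem of the same paper without chaining, with $r^2$ in place of $r^3$.
\end{abstract}

\section{Introduction}

A \emph{cut sparsifier}, in the sense of Bencz\'ur and Karger \cite{BK96}, is a reweighted subgraph in which every cut keeps its value up to a factor $1\pm\eps$. A \emph{spectral sparsifier} \cite{ST04} does the same for the whole Laplacian quadratic form, and $O(n/\eps^2)$ edges always suffice \cite{BSS12}. The weights cannot be dispensed with: when two cliques are joined by a bridge, the bridge must keep weight about one, while the surviving clique edges must be heavy. Following a suggestion of Oveis Gharan, Bansal, Svensson and Trevisan \cite{BST19} showed that a single common weight is enough if the error is additive.

Their construction repeatedly discards half of the edges. One such step asks for signs $\sigma_e=\pm1$ such that $\sum_e\sigma_eL_e$ has small norm, where $L_e$ is the Laplacian of the edge $e$. We know of two routes to such signs.

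The route of \cite{BST19} builds on \cite{FM99,BL06}. It applies the Lov\'asz Local Lemma to exponentially many events, indexed by connected sets of vertices. It makes this efficient through a theorem of Haeupler, Saha and Srinivasan \cite{HSS11}, and passes from cuts to eigenvalues through Bilu and Linial's converse to the expander mixing lemma \cite{BL06}.

The second route solves the Kadison--Singer problem \cite{MSS15}, of which the halving step is a special case. Lau and Zhou \cite{LZ20} showed in this way that $O(n/\eps^2)$ edges suffice. The polynomial time algorithms found this year \cite{EJ26,Kat26,SY26,JSS26} achieve that optimal bound deterministically. The simplest of them that we know, communicated by Bansal \cite{Ban26}, moves a fractional coloring and a vector of budgets along a curved walk. Its analysis consists of second-derivative estimates for a barrier potential, a trace argument that supplies a direction, and a bound on the step size.

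\begin{question}\label{q.graph}
Can additive spectral sparsifiers be constructed by a short discrete argument that needs neither route?
\end{question}

The paper \cite{BST19} also treats hypergraphs. For a hypergraph $H=(V,E)$ with weights $w_e\ge0$, put
\[ Q_H(x)=\sum_{e\in E}w_e\max_{a,b\in e}(x_a-x_b)^2 . \]
Improving on \cite{SoY19}, it shows that $Q_H$ can be approximated within $1\pm\eps$ using $O(\eps^{-2}r^3n\log n)$ hyperedges, where the rank $r$ is the largest size of a hyperedge. The proof rests on Talagrand's majorizing measures theorem. The dependence on $r$ has since been reduced and finally removed \cite{KKTY21,Lee23,JLS23,LZ26}, each time by a chaining argument.

\begin{question}\label{q.hyper}
Is there a proof of the hypergraph bound of \cite{BST19} that avoids chaining?
\end{question}

The answer to both questions is yes.

\subsection{Our Results}

\subsubsection{Graph sparsification with additive error}

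We take Theorem 1.2 of \cite{BST19} as its main theorem, and prove it in the following form.

\begin{theorem}[Additive Spectral Sparsification]\label{th.main}
There is a randomized algorithm with the following guarantee. Its input is a graph $G=(V,E)$ with $n$ vertices and average degree $d>0$, and a parameter $0<\eps\le1$. It runs in expected polynomial time, and always returns a nonempty set $F\subseteq E$ of $O(n\eps^{-2}\log(2/\eps))$ edges such that, for $\tilde G=(V,F)$ and $c=|E|/|F|$,
\[ -\eps(D_G+dI)\preceq cL_{\tilde G}-L_G\preceq\eps(D_G+dI). \]
\end{theorem}

Restarting runs that take too long gives worst-case polynomial time with exponentially small failure probability. The size bound lies between the $O(n\eps^{-2}\log^3(1/\eps))$ of \cite{BST19} and the $O(n/\eps^2)$ of the Kadison--Singer route.

Here is the idea. Write $\sum_e\sigma_eL_e=D_\sigma-A_\sigma$, where $A_\sigma$ is the signed adjacency matrix and $D_\sigma$ is the diagonal matrix of signed degrees. Both earlier routes control the two matrices simultaneously. For $A_\sigma$ alone there is a much easier method, due to Jadbabaie, Saberi and Sra \cite[Section 6]{JSS26}, which inserts and deletes vertices under the guidance of determinants. It says nothing about $D_\sigma$, and to bound signed degrees \cite{JSS26} turns to a Kadison--Singer algorithm.

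Our observation is that $D_\sigma$ can be repaired afterwards, at no cost to $A_\sigma$. Given $x\in\{\pm1\}^V$, multiply the sign of each edge $uv$ by $x_ux_v$. This classical operation, called \emph{switching} \cite{Zas82}, preserves the spectrum of $A_\sigma$. The signed degree of a vertex $w$ becomes $\pm(A_\sigma x)_w$. So we only have to make $n$ sparse linear forms in $x$ small, with no matrix condition left to maintain.

This use of switching is the new step. The other ingredients are known, and we include full proofs of them. Lemma~\ref{lem.sign} is a constant-factor version of the method of \cite{JSS26}, in the deterministic form developed by Xu \cite{Xu26} and Beiruty \cite{Bei26a,Bei26b}. We find $x$ by a standard backtracking variant of the Moser--Tardos algorithm \cite{MT10,AIS19}. Vertex splitting and repeated halving are from \cite{BST19}, and orienting the edges to obtain a bipartite graph is a familiar device in signing problems (see, e.g., \cite{Hua26}).

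\subsubsection{Hypergraph sparsification with multiplicative error}

The next statement implies Theorem 1.4 of \cite{BST19}.

\begin{theorem}[Spectral Hypergraph Sparsification]\label{th.hyper}
Let $H$ be a weighted hypergraph of rank $r$ on $n\ge2$ vertices, and let $0<\eps\le1$. With probability at least $1-n^{-2}$, a randomized polynomial time algorithm finds a reweighted subhypergraph $\tilde H$ with $O(\eps^{-2}r^2n\log n)$ hyperedges such that $|Q_{\tilde H}(x)-Q_H(x)|\le\eps Q_H(x)$ for all $x\in\R^V$.
\end{theorem}

We keep the plan of \cite{BST19}, which is to sample by effective resistances \cite{SS11} and compare the error with the norm of a random matrix. We make the comparison one hyperedge at a time, using the contraction argument of Ledoux and Talagrand \cite{LT91} in the vector form of Maurer \cite{Mau16}. This removes both the majorizing measures and the need to sample in stages.

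We do not revisit Theorems 1.1 and 1.3 of \cite{BST19}, which concern a weaker deterministic guarantee and additive cut sparsifiers of hypergraphs.

\section{Preliminaries}

\subsection{Linear Algebra Preliminaries}

Graphs may have parallel edges but no loops. For an edge $e=uv$, let $L_e=(\bone_u-\bone_v)(\bone_u-\bone_v)^T$, and for a set of edges let $L_F=\sum_{e\in F}L_e$. The degree matrix of $G$ is $D_G$, and $0\preceq L_G\preceq 2D_G$. For a signing $\sigma\in\{\pm1\}^E$, the matrices $D_\sigma$ and $-A_\sigma$ are the diagonal and off-diagonal parts of $\sum_e\sigma_eL_e$. The norm of a matrix is its operator norm.

We use three facts about a positive definite matrix $M$. The empty matrix has determinant $1$.
\begin{enumerate}
\item[(F1)] Removing row and column $w$ leaves a positive definite matrix of determinant $(M^{-1})_{ww}\det M$ (Cramer's rule).
\item[(F2)] The matrix $\left(\begin{smallmatrix}M&a\\a^T&1\end{smallmatrix}\right)$ has determinant $(1-a^TM^{-1}a)\det M$, and is positive definite if this number is positive (Schur complement).
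\item[(F3)] If all diagonal entries of $M$ are $1$, then $\det M\le1$ (AM--GM for the eigenvalues).
\end{enumerate}

\subsection{Reduction to the bounded-degree bipartite case}

Sections~\ref{sec.det} and~\ref{sec.prob} prove the following. Running times there are polynomial in the size of the graph and in $\Delta$.

\begin{theorem}\label{th.bounded}
Given a bipartite graph $(V,E)$ with degrees at most $\Delta$ and a parameter $0<\delta\le1$, we can find in expected polynomial time a set $F\subseteq E$ and an integer $k\ge0$ such that
\[ \|2^kL_F-L_E\|\le\delta\Delta\qquad\text{and}\qquad \Delta/2^k=O(\delta^{-2}\log(2/\delta)). \]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th.main} from Theorem~\ref{th.bounded}]
If $d<1$, return $F=E$. Otherwise put $\Delta=\lceil d\rceil\le2d$ and $B=D_G+dI$, and orient the edges arbitrarily. At each vertex $v$, divide the outgoing edges into as few groups of size at most $\Delta$ as possible, and do the same for the incoming edges. Give each group its own copy of $v$. The resulting graph $G'$ has the same edges as $G$, is bipartite, and has degrees at most $\Delta$. A vertex of degree $d_v$ has at most $d_v/\Delta+2$ copies.

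Apply Theorem~\ref{th.bounded} to $G'$ with $\delta=\eps/40$. Given $x\in\R^V$, let $x'$ take the value $x_v$ on every copy of $v$. Each edge sees the same difference under $x$ and $x'$, and
\[ \Delta\|x'\|^2\le\sum_v(d_v+2\Delta)x_v^2\le4x^TBx. \]
So in the original graph, with $\eta=\eps/10$,
\[ -\eta B\preceq 2^kL_F-L_G\preceq\eta B. \]
The trace of $B$ is $4|E|$, so taking traces shows that $\gamma=2^k|F|/|E|$ satisfies $|\gamma-1|\le2\eta$. Hence $0<|F|\le2|E|/2^k\le n\Delta/2^k$, which is the size bound. Finally,
\[ cL_F-L_G=\gamma^{-1}\big((2^kL_F-L_G)+(1-\gamma)L_G\big). \]
As $0\preceq L_G\preceq2B$, this lies between $\pm\frac{5\eta}{1-2\eta}B$, and $\frac{5\eta}{1-2\eta}\le\eps$.
\end{proof}

\section{Deterministic Construction of a Signing}\label{sec.det}

We first deal with the adjacency matrix and ignore the degrees.

\begin{lemma}[after \cite{JSS26,Xu26,Bei26b}]\label{lem.sign}
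Given a bipartite graph $G=(V,E)$ with degrees at most $\Delta$, where $\Delta\ge2$, we can find in deterministic polynomial time a signing $\sigma$ with $\|A_\sigma\|\le\lambda:=\lceil4\sqrt\Delta\,\rceil$.
\end{lemma}

\begin{proof}
We maintain a set $S\subseteq V$ and a signing $\sigma$ of the edges inside $S$ such that the $S\times S$ matrix $M=I+A_\sigma/\lambda$ is positive definite. Start with $S=\emptyset$. While $S\ne V$, make one of two moves.
\begin{itemize}
\item \emph{If $(M^{-1})_{ww}\ge8$ for some $w\in S$,} remove $w$ from $S$ and forget the signs of its edges. By (F1), $\det M$ is multiplied by at least $8$.
\item \emph{Otherwise} add any vertex $v\notin S$. Signs on the edges from $v$ to $S$ determine the new column $a\in\R^S$ of $M$. For uniformly random signs the cross terms vanish, so
\[ \E\,a^TM^{-1}a=\lambda^{-2}\sum_{vw\in E:\ w\in S}(M^{-1})_{ww}\le\frac{8\Delta}{\lambda^2}\le\frac12 . \]
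Fixing the signs one at a time by conditional expectations gives $a^TM^{-1}a\le1/2$. By (F2), $M$ stays positive definite and $\det M$ is multiplied by at least $1/2$.
\end{itemize}
Either move at least doubles $4^{|S|}\det M$. This quantity starts at $1$, and by (F3) it never exceeds $4^{|V|}$. So we reach $S=V$ within $2|V|$ moves, each of which is a polynomial time computation with rational numbers.

At the end, all eigenvalues of $A_\sigma$ exceed $-\lambda$. Negating the coordinates on one side of the bipartition turns $A_\sigma$ into $-A_\sigma$, so the spectrum is symmetric and $\|A_\sigma\|\le\lambda$.
\end{proof}

\section{Probabilistic Construction of Additive Sparsifiers}\label{sec.prob}

We now balance the degrees by switching, and then iterate to prove Theorem~\ref{th.bounded}.

\begin{lemma}\label{lem.half}
There is an absolute constant $C$ with the following property. Given a bipartite graph $(V,E)$ with degrees at most $\Delta$, where $\Delta\ge2$, we can find in expected polynomial time a set $F\subseteq E$ with $\|2L_F-L_E\|\le C\sqrt{\Delta\ln\Delta}$.
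\end{lemma}

\begin{proof}
Take $\sigma$ and $\lambda$ from Lemma~\ref{lem.sign}. Put $A=A_\sigma$ and $\beta=\lceil\lambda\sqrt{2\ln(8\Delta^2)}\,\rceil$.

\paragraph{Switching.}
Suppose that $x\in\{\pm1\}^V$ satisfies $\|Ax\|_\infty\le\beta$. Give each edge $e=uv$ the sign $\sigma'_e=x_ux_v\sigma_e$, and let $F$ be the set of edges with $\sigma'_e=1$. Then $A_{\sigma'}=\mathrm{diag}(x)\,A\,\mathrm{diag}(x)$ and $(D_{\sigma'})_{ww}=x_w(Ax)_w$. Therefore
\[ \|2L_F-L_E\|=\|D_{\sigma'}-A_{\sigma'}\|\le\beta+\lambda=O(\sqrt{\Delta\ln\Delta}). \]

\paragraph{Finding $x$.}
Row $w$ of $A$ is supported on the neighborhood $\Gamma(w)$ and has Euclidean length at most $\|A\|\le\lambda$. For uniformly random $x$, Hoeffding's inequality gives
\begin{equation}\label{eq.tail}
\Pr\big[|(Ax)_w|>\beta\big]\le2e^{-\beta^2/(2\lambda^2)}\le q:=\frac1{4\Delta^2}.
\end{equation}
Each of these events shares variables with fewer than $\Delta^2$ others, so the Moser--Tardos algorithm \cite{MT10} finds $x$. For completeness, here is a direct argument.

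Order the vertices and let $N=|V|$. We maintain a partial assignment $x\in\{\pm1\}^S$, initially with $S=\emptyset$. Call $w$ \emph{bad} if $\Gamma(w)\subseteq S$ and $|(Ax)_w|>\beta$. In each round, add to $S$ the first vertex $v\notin S$, with a uniformly random $x_v$. Any vertex that becomes bad is a neighbor of $v$. If there is one, take the first such $w$ and \emph{erase} $\Gamma(w)$ from $S$. This erases $v$, so no vertex is bad at the end of a round. Stop when a round ends with $S=V$.

The \emph{record} of the first $t$ rounds lists, for each round, either the vertex $w$ or the absence of an erasure. It determines $S$ after every round, and hence the next $v$. So at most $\binom tj\Delta^j$ records contain $j$ erasures. For each such record and each $y\in\{\pm1\}^S$,
\[ \Pr[\text{this record occurs and }x=y]\le q^j2^{-|S|}. \]
This follows by induction on $t$. Drawing $x_v$ halves the probability of each assignment and enlarges $S$ by one. Erasing $\Gamma(w)$ shrinks $S$ by $|\Gamma(w)|$ and, by \eqref{eq.tail}, merges at most $q2^{|\Gamma(w)|}$ assignments into each new one. Summing over $y$, the record has probability at most $q^j$.

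After $t$ rounds with $j$ erasures we have $t-j\Delta\le|S|\le N$. So the probability of running for at least $t$ rounds is at most
\[ \sum_{j\ge(t-N)/\Delta}\binom tj(\Delta q)^j\le4^{(N-t)/\Delta}(1+4\Delta q)^t\le4^{N/\Delta}(e/4)^{t/\Delta}\le(e/4)^{(t-4N)/\Delta}, \]
where the last step uses $4(e/4)^4<1$. The expected number of rounds is thus $4N+O(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.bounded}]
Put $\Delta_i=2\Delta/2^i$ and $K=C_1\delta^{-2}\ln(2/\delta)$, where $C_1$ is a large absolute constant. Let $k\ge0$ be the least integer with $\Delta_k<K$. Starting from $F_0=E$, obtain $F_{i+1}$ from $F_i$ by Lemma~\ref{lem.half} with degree bound $\Delta_i$, and return $F=F_k$.

We show by induction that $\|2^iL_{F_i}-L_E\|\le\delta\Delta$ for all $i\le k$. This is clear for $i=0$. Suppose that it holds up to some $i<k$. The diagonal entries show that $F_i$ has degrees at most $(1+\delta)\Delta/2^i\le\Delta_i$, so the lemma does apply to $F_i$. Telescoping gives
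\[ \|2^{i+1}L_{F_{i+1}}-L_E\|\le\sum_{j\le i}2^jC\sqrt{\Delta_j\ln\Delta_j}
=2C\Delta\sum_{j\le i}\sqrt{\frac{\ln\Delta_j}{\Delta_j}}
\le 2C\Delta\sum_{\ell\ge0}\sqrt{\frac{\ln(2^\ell K)}{2^\ell K}}, \]
because $\Delta_j\ge2^{k-1-j}K$ and $(\ln y)/y$ decreases for $y\ge e$. The right side is $O(\Delta\sqrt{(\ln K)/K})$, which is at most $\delta\Delta$ once $C_1$ is large enough. Finally, $\Delta/2^k<K$.
\end{proof}

This completes the proof of Theorem~\ref{th.main}.

\section{Spectral Hypergraph Sparsification}

This section proves Theorem~\ref{th.hyper} and does not use the previous ones. It relies on one outside result.

\begin{theorem}[Matrix Bernstein inequality {\cite[Theorem 6.1.1]{Tro15}}]\label{th.bern}
Let $Z_e$ be finitely many independent real $n\times n$ random matrices with mean zero and $\|Z_e\|\le R$. If $\sum_e\E Z_eZ_e^T$ and $\sum_e\E Z_e^TZ_e$ both have norm at most $\nu$, then for all $y\ge0$,
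\[ \Pr\Big[\Big\|\sum_eZ_e\Big\|\ge y\Big]\le2n\exp\Big(-\frac{y^2/2}{\nu+Ry/3}\Big). \]
\end{theorem}

\subsection{Algorithm}

Discard hyperedges of weight zero or size less than two. Replace each remaining hyperedge $e$ by a star with an arbitrary center $c_e\in e$ (stars are also used in \cite{JLS23}). For $a\in e$, define
\[ \xi_{ea}=\sqrt{w_e}\,(\bone_a-\bone_{c_e}),\qquad L=\sum_e\sum_{a\in e}\xi_{ea}\xi_{ea}^T,\qquad u_{ea}=L^{-1/2}\xi_{ea},\qquad \tau_e=\sum_{a\in e}\|u_{ea}\|^2, \]
with the inverse taken on the range of $L$. Then $\sum_{e,a}u_{ea}u_{ea}^T\preceq I$, and so $\sum_e\tau_e\le n$. The numbers $\tau_e$ can be computed by solving linear systems in $L$.

Put $t=\eps/(2r)$, $m=\lceil330\,t^{-2}\ln n\rceil$ and $p_e=\min(1,m\tau_e)$. Independently for each $e$, let $X_e$ be $1/p_e$ with probability $p_e$ and $0$ otherwise. The hypergraph $\tilde H$ has weights $X_ew_e$. Its expected size is at most $mn=O(\eps^{-2}r^2n\log n)$. By the Chernoff bound, its size exceeds $2mn$ with probability at most $e^{-mn/3}\le n^{-4}$.

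\subsection{Analysis}

With $z=L^{1/2}x$, we have $\langle u_{ea},z\rangle=\langle\xi_{ea},x\rangle$. So the contribution of $e$ to $Q_H(x)$ is
\[ f_e(z)=\max_{a,b\in e}\langle u_{ea}-u_{eb},z\rangle^2 . \]
Each edge of the star of $e$ contributes at most $f_e(z)$ to $x^TLx$, so $\|z\|^2=x^TLx\le rQ_H(x)$. By homogeneity, it suffices to show that
\begin{equation}\label{eq.goal}
\sup_{\|z\|\le1}\Big|\sum_e(X_e-1)f_e(z)\Big|\le\frac\eps r=2t .
\end{equation}

Let $Y_e=\sum_{a,b\in e}g_{eab}\,u_{ea}u_{eb}^T$, where the $g_{eab}$ are independent uniform signs, one for each ordered pair $(a,b)$. The next lemma replaces $f_e$ by the quadratic form of $Y_e$. All suprema below are over the unit ball.

\begin{lemma}\label{lem.compare}
For any bounded function $h$ on the unit ball, any $\alpha\ge0$ and a uniform sign $s$,
\[ \E\sup_z\big(h(z)+s\alpha f_e(z)\big)\le\E\sup_z\big(h(z)+4\alpha z^TY_ez\big). \]
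\end{lemma}

\begin{proof}
Write $\phi(z)=4\alpha z^TY_ez$, $y_a=\langle u_{ea},z\rangle$ and $y'_a=\langle u_{ea},z'\rangle$. Expanding $(y_a-y_b)^2$ gives
\[ \alpha|f_e(z)-f_e(z')|\le4\alpha\max_{a,b\in e}|y_ay_b-y'_ay'_b|\le\E|\phi(z)-\phi(z')|. \]
The second inequality holds because $4\alpha(y_ay_b-y'_ay'_b)=\E[g_{eab}(\phi(z)-\phi(z'))]$. Twice the left side of the lemma is therefore
\[ \sup_{z,z'}\big(h(z)+h(z')+\alpha f_e(z)-\alpha f_e(z')\big)\le\E\sup_{z,z'}\big(h(z)+h(z')+|\phi(z)-\phi(z')|\big). \]
Since $z$ and $z'$ can be exchanged, the absolute value can be dropped, leaving $\E\sup(h+\phi)+\E\sup(h-\phi)$. These two terms are equal, as $\phi$ and $-\phi$ have the same distribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.hyper}]
Let $X'_e$ be independent copies of the $X_e$, and put $\alpha_e=|X_e-X'_e|$ and $Z_e=4\alpha_eY_e$. Let $s_e$ be independent uniform signs, so that $\pm(X_e-X'_e)$ is distributed as $s_e\alpha_e$. For either choice of $\pm$,
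\begin{equation}\label{eq.chain}
\E\Big(\sup_z\pm\sum_e(X_e-1)f_e(z)-t\Big)_+\le\E\Big(\sup_z\sum_es_e\alpha_ef_e(z)-t\Big)_+\le\E\Big(\Big\|\sum_eZ_e\Big\|-t\Big)_+ .
\end{equation}
The first step is Jensen's inequality. For the second, let $h_0(0)=0$ and $h_0(z)=-t$ for $z\ne0$, so that $(\sup\psi-t)_+=\sup(h_0+\psi)$ whenever $\psi(0)=0$. Condition on the $\alpha_e$, and apply Lemma~\ref{lem.compare} to one hyperedge at a time, absorbing $h_0$ and all other terms into $h$.

If $p_e=1$, then $Z_e=0$. Otherwise $\alpha_e\le1/(m\tau_e)$ and $\E\alpha_e^2\le2/(m\tau_e)$, while
\[ \|Y_e\|\le\Big(\sum_{a\in e}\|u_{ea}\|\Big)^2\le r\tau_e,\qquad \E Y_eY_e^T=\E Y_e^TY_e=\tau_e\sum_{a\in e}u_{ea}u_{ea}^T . \]
So Theorem~\ref{th.bern} applies with $R=4r/m$ and $\nu=32/m$. For $\kappa\ge1$ we have $\nu+R\kappa t/3\le33\kappa/m$, and hence
\[ \Pr\Big[\Big\|\sum_eZ_e\Big\|\ge\kappa t\Big]\le2n\,e^{-\kappa t^2m/66}\le2n^{1-5\kappa}. \]
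Integrating over $\kappa\ge1$ bounds the right side of \eqref{eq.chain} by $tn^{-4}$. By Markov's inequality, \eqref{eq.goal} fails with probability at most $2n^{-4}$. Together with the size bound, the failure probability is at most $3n^{-4}\le n^{-2}$.
\end{proof}

\end{document}
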